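\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{SA}[theorem]{Standing Assumption}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ov}{\overline{v}}
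\newcommand{\uv}{\underline{v}}
\newcommand{\p}{\dot{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Cp}{C^{1,2}_{pol}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[A sharp comparison principle]{A Sharp Comparison Principle for\\ Nonlinear Continuous Semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlinear semimartingales; path-dependent partial differential equation; viscosity solution; comparison principle; martingale problem; Osgood condition}

\begin{abstract}
We study uniqueness for the path-dependent Kolmogorov equation of a continuous semimartingale with uncertain characteristics. For merely continuous coefficients of linear growth, we give stochastic representations of the largest viscosity subsolution and the smallest viscosity supersolution. For elliptic equations, we prove the comparison principle among semicontinuous functions whenever the diffusion coefficient has a modulus of continuity $\rho$ in the path variable with $\int_0^1 r\rho(r)^{-4}dr=\infty$. Among moduli with concave square this condition is also necessary. In particular, H\"older continuity of order $\gamma$ guarantees comparison if and only if $\gamma\geq 1/2$. The same threshold governs uniqueness in law for elliptic path-dependent stochastic differential equations.
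\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the question of when a nonlinear continuous semimartingale is determined by its Kolmogorov equation. We work in the framework of Criens and Niemann \cite{CN}. Given a compact parameter space $F$ and path-dependent coefficients $b$ and $a$, let $\cC(t,\omega)$ be the set of laws that follow $\omega$ up to time $t$ and continue as a semimartingale with differential characteristics in
\[
\Theta(s,X):=\big\{(b(f,s,X),a(f,s,X))\colon f\in F\big\}.
\]
The value function $v(t,\omega):=\sup_{P\in\cC(t,\omega)}E^P[\psi]$ is associated with the path-dependent partial differential equation (PPDE)
\begin{equation}\label{eq:PPDE}
\begin{cases}
\p u(t,\omega)+G(t,\omega,u)=0,& t<T,\\
u(T,\omega)=\psi(\omega),
\end{cases}
\end{equation}
where
\begin{equation}\label{eq:G}
G(t,\omega,\phi):=\sup_{f\in F}\Big\{\langle\nabla\phi(t,\omega),b(f,t,\omega)\rangle+\tfrac12\tr\big[\nabla^2\phi(t,\omega)a(f,t,\omega)\big]\Big\}.
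\end{equation}

For convex-valued $\Theta$, it is shown in \cite{CN} that $v$ solves \eqref{eq:PPDE} in the Crandall--Lions sense, and that $v$ is continuous if the coefficients are locally Lipschitz. Uniqueness is obtained in \cite[Theorem 4.13]{CN} from a theorem of Zhou \cite{Z}. It requires globally Lipschitz coefficients and terminal data, and it holds within a class of Lipschitz solutions. Further comparison theorems for this notion of solution are due to Cosso and Russo \cite{CR} for the heat equation, to Cosso, Gozzi, Rosestolato and Russo \cite{CGRR} for bounded Lipschitz coefficients with cylindrical volatility, and to Tang and Zhou \cite{TZ}. The last paper treats general fully nonlinear equations under a Crandall--Ishii structure condition, which for \eqref{eq:G} is of local Lipschitz type. Below Lipschitz regularity, the closest result that we know concerns the linear case: Kulik and Scheutzow \cite{KS} proved uniqueness in law for elliptic stochastic delay equations whose volatility is H\"older continuous of order strictly larger than $1/2$, see also \cite{HT}.

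We prove three results on \eqref{eq:PPDE}, none of which needs convexity of $\Theta$. First, assuming only continuity and linear growth, we show that the relaxed value function $\ov$ is the largest upper semicontinuous subsolution. The smallest lower semicontinuous supersolution is the value $\uv$ of a game in which one player chooses the parameter and the other chooses a solution of the corresponding martingale problem. Comparison and uniqueness of discontinuous solutions are both equivalent to $\ov=\uv$.

Second, we prove $\ov=\uv$ when $a$ is locally elliptic and has a local modulus of continuity $\rho$ in the path variable such that
\begin{equation}\label{eq:osgood}
\int_0^1\frac{r\,dr}{\rho(r)^4}=\infty.
\end{equation}
The drift and the terminal function only have to be continuous. Condition \eqref{eq:osgood} includes the H\"older exponent $1/2$, so the result improves the exponent range of \cite{KS} already in the linear case. We also treat degenerate equations under a classical Osgood condition. Its locally Lipschitz special case overlaps with \cite{TZ}.

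Third, we show that \eqref{eq:osgood} is the exact threshold. For every modulus $\rho$ with concave square that violates it, we construct a uniformly elliptic linear equation in dimension one for which comparison fails and no continuous viscosity solution exists. This has no Markovian counterpart, since continuous elliptic Markovian martingale problems are well-posed \cite{SV}.

Let us comment on the proofs and their origins. The first result rests on a duality between $\ov$ and classical supersolutions, in the spirit of Fleming and Vermes \cite{FV}. For extremal solutions of Markovian equations we refer to \cite{CPP} and the work surveyed there. On path space the duality is made possible by the fact that every test function becomes a classical solution after subtraction of a time integral. As in \cite{CGRR,CR}, we compare viscosity and classical solutions by the Borwein--Preiss principle \cite{BP}, for which we use the gauge function from \cite{Z}. The definition of $\uv$ adapts Nisio's construction \cite{N}.

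For the second result we borrow from \cite{KS} the idea of keeping two processes close by a drift that is removed with Girsanov's theorem. From the exponent $1/2$ on, the cost of this removal no longer tends to zero. We therefore use the Girsanov density as the bias of a coin. On one outcome the equation is solved exactly for some time. On the other we obtain a new approximate solution, whose error is larger by a constant factor, and we try again. Condition \eqref{eq:osgood} says that the times gained in these attempts have a divergent sum. In the counterexample, the volatility passes one bit of information from infinitely fine to macroscopic scales in finite time, using the relay code of Ling and Scarlett \cite{LS}.

The setting is fixed in Section \ref{sec:setting}. Section \ref{sec:extremal} contains the result on extremal solutions, and Section \ref{sec:comparison} the comparison principle and its converse. The proofs occupy Sections \ref{sec:pf extremal}, \ref{sec:pf comparison} and \ref{sec:pf sharp}.

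\section{The Setting}\label{sec:setting}
Fix $T>0$ and $d\in\mathbb N$. Let $\Omega:=C([0,T];\bR^d)$, with coordinate process $X$ and canonical filtration $(\cF_t)$. We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, $\omega^t:=\omega(\cdot\wedge t)$ and $\|\omega\|_t:=\sup_{s\le t}|\omega(s)|$. The sets $\Lambda_t:=[t,T]\times\Omega$ and $\Lambda:=\Lambda_0$ carry the complete separable pseudometric
\begin{equation}\label{eq:metric}
\mathsf d((s,\omega),(r,\alpha)):=|s-r|+\|\omega^s-\alpha^r\|_T.
\end{equation}
All functions on $\Lambda_t$ are non-anticipative, i.e., $u(s,\omega)=u(s,\omega^s)$. For such functions, (semi)continuity for $\mathsf d$ and for the product topology are the same. Polynomial growth means that $|u(s,\omega)|\le C(1+\|\omega\|_s^p)$ for some $C,p$. The constant $C$ may change from line to line.

\begin{SA}
The space $F$ is non-empty, compact and metrizable. The coefficients $b\colon F\times\Lambda\to\bR^d$ and $a\colon F\times\Lambda\to\mathbb S^d_+$ are continuous, and
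\[
|b(f,t,\omega)|^2+|a(f,t,\omega)|\le C(1+\|\omega\|_t^2).
\]
The terminal function $\psi\colon\Omega\to\bR$ is continuous and of polynomial growth.
\end{SA}

A probability measure $P$ on $\Omega$ belongs to $\cC(t,\omega)$ if $P(X^t=\omega^t)=1$ and $(X_s)_{s\ge t}$ is a $P$-semimartingale whose characteristics have Lebesgue densities in $\Theta(s,X)$, $(ds\otimes P)$-a.e. Replacing $\Theta$ by its convex hull defines $\oC(t,\omega)$. Replacing $F$ by $\{f\}$ defines $\cC^f(t,\omega)$, the set of solutions to the martingale problem with fixed parameter $f$.

By Carath\'eodory's theorem, $\oC$ is again of the form $\cC$. Indeed, with $m:=d+d^2+1$, take
\begin{equation}\label{eq:convexify}
\overline F:=\Big\{\lambda\in[0,1]^m\colon\sum_i\lambda_i=1\Big\}\times F^m,\qquad (\overline b,\overline a)(\lambda,f_1,\dots,f_m,\cdot):=\sum_i\lambda_i\,(b,a)(f_i,\cdot).
\end{equation}
This substitution leaves $G$ unchanged. We use the following facts from \cite{CN}.

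\begin{proposition}\label{prop:facts}
Let $\cK$ be one of $\cC,\oC,\cC^f$, and set $\mathcal E^\cK_t(g)(\omega):=\sup_{P\in\cK(t,\omega)}E^P[g]$.
\begin{enumerate}
\item[\textup{(i)}] The set $\cK(t,\omega)$ is non-empty, and $\mathcal E^\cK_t(\|X\|_T^p)(\omega)\le C_p(1+\|\omega\|_t^p)$ for all $p\ge1$.
\item[\textup{(ii)}] If $g$ is upper semianalytic, then so is $\mathcal E^\cK_s(g)$, and $\mathcal E^\cK_t(g)=\mathcal E^\cK_t(\mathcal E^\cK_s(g))$ for $t\le s$.
\item[\textup{(iii)}] Let $\cK=\oC$ or $\cK=\cC^f$. If $(t_n,\omega_n)\to(t,\omega)$ and $P_n\in\cK(t_n,\omega_n)$, then a subsequence of $(P_n)$ converges weakly to an element of $\cK(t,\omega)$.
\end{enumerate}
\end{proposition}
For (i) see \cite[Lemma 2.10 and the proof of Lemma 7.4]{CN}. Part (ii) is the dynamic programming principle (DPP) \cite[Theorem 3.1]{CN}. Part (iii) is \cite[Theorem 4.4]{CN} combined with \cite[Lemmata 7.1, 7.2 and Corollary 7.7]{CN}.

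We record three standard consequences for $\cK$ as in (iii). If $g$ is upper semicontinuous and of polynomial growth, then so is $(t,\omega)\mapsto\mathcal E^\cK_t(g)(\omega)$. For such functions $g_n$ and $g$, compactness gives
\begin{equation}\label{eq:dini}
g_n\downarrow g\quad\Longrightarrow\quad\mathcal E^\cK_t(g_n)\downarrow\mathcal E^\cK_t(g).
\end{equation}
Finally, by measurable selection and pasting, a solution to the martingale problem for $f$ on $[t,s]$ extends to a solution on $[t,T]$.

\section{The Extremal Solutions of the Kolmogorov Equation}\label{sec:extremal}
\subsection{Test functions and viscosity solutions}
For $t<T$, let $\widehat\Lambda_t:=[t,T]\times D([0,T];\bR^d)$, endowed with \eqref{eq:metric}. For a function $\phi$ on $\widehat\Lambda_t$, the horizontal derivative $\p\phi(s,\omega)$ is the right derivative of $h\mapsto\phi(s+h,\omega^s)$ at zero. The vertical derivatives $\nabla\phi(s,\omega)$ and $\nabla^2\phi(s,\omega)$ are the gradient and the Hessian of $x\mapsto\phi(s,\omega+x\1_{[s,T]})$ at zero.

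We denote by $\Cp(\Lambda_t)$ the set of restrictions to $\Lambda_t$ of those $\phi$ for which $\phi,\p\phi,\nabla\phi,\nabla^2\phi$ are continuous and of polynomial growth on $\widehat\Lambda_t$, where $\p\phi$ is required to extend continuously to $s=T$. Set
\[
\cL\phi(s,\omega):=\p\phi(s,\omega)+G(s,\omega,\phi).
\]
The operator $\cL$ is sublinear, and $\cL\phi$ is continuous and of polynomial growth. The functional It\^o formula \cite[Theorem 2.2]{CR} yields
\begin{equation}\label{eq:ito}
E^P[\phi(s,X)]\le\phi(t,\omega)+\int_t^sE^P[\cL\phi(r,X)]\,dr,\qquad P\in\oC(t,\omega),\ s\ge t.
\end{equation}

\begin{definition}\label{def:visc}
An upper semicontinuous function $u\colon\Lambda\to\bR$ of polynomial growth is a \emph{viscosity subsolution} to \eqref{eq:PPDE} if
\begin{enumerate}
\item[\textup{(a)}] $u(T,\cdot)\le\psi$;
\item[\textup{(b)}] $\cL\phi(t,\omega)\ge0$ whenever $t<T$, $\phi\in\Cp(\Lambda_t)$, $\phi\ge u$ on $\Lambda_t$ and $\phi(t,\omega)=u(t,\omega)$.
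\end{enumerate}
A \emph{viscosity supersolution} is lower semicontinuous, of polynomial growth, and satisfies \textup{(a)} and \textup{(b)} with the inequalities for $u$ and $\phi$ reversed. A \emph{viscosity solution} is both. We call $u$ a \emph{discontinuous viscosity solution} if its upper semicontinuous envelope $u^*$ is a subsolution and its lower semicontinuous envelope $u_*$ is a supersolution. We say that \emph{comparison holds} if every subsolution is below every supersolution.
\end{definition}

\begin{remark}
For bounded $u$ it suffices to check (b) for test functions with bounded derivatives. Indeed, with $\Upsilon$ from \eqref{eq:gauge} below, one may add $\Upsilon(s,\alpha-\omega^t)$ to $\phi(s,\alpha)$ and truncate the sum smoothly above the level $\sup u+1$. In particular, bounded viscosity solutions in the sense of \cite{CN} are viscosity solutions in the above sense.
\end{remark}

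\subsection{Main result}
The relaxed value function is
\[
\ov(t,\omega):=\sup_{P\in\oC(t,\omega)}E^P[\psi].
\]
For a partition $\Pi=\{0=t_0<\dots<t_m=T\}$, define $v^\Pi$ backwards by $v^\Pi(T,\cdot):=\psi$ and
\begin{equation}\label{eq:nisio}
v^\Pi(t,\omega):=\sup_{f\in F}\ \inf_{P\in\cC^f(t,\omega)}E^P\big[v^\Pi(t_{k+1},X)\big],\qquad t_k\le t<t_{k+1}.
\end{equation}
We set $\uv:=\sup_\Pi v^\Pi$.

\begin{theorem}[Extremal solutions]\label{thm:extremal}\quad
\begin{enumerate}
\item[\textup{(i)}] The function $\ov$ is the largest viscosity subsolution to \eqref{eq:PPDE}. Moreover, for $t<T$,
\begin{equation}\label{eq:duality}
\ov(t,\omega)=\inf\big\{\phi(t,\omega)\colon\phi\in\Cp(\Lambda_t),\ \cL\phi\le0,\ \phi(T,\cdot)\ge\psi\big\}.
\end{equation}
\item[\textup{(ii)}] The function $\uv$ is the smallest viscosity supersolution to \eqref{eq:PPDE}.
\item[\textup{(iii)}] We have $\uv\le v\le\ov$, and all three functions are discontinuous viscosity solutions.
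\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:equiv}
The following are equivalent: comparison holds; there is exactly one discontinuous viscosity solution; $\uv=\ov$. In this case $v$ is continuous and it is that solution. If $F$ is a singleton, then comparison holds for every $\psi$ if and only if every set $\cC(t,\omega)$ is a singleton.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:extremal}, comparison is equivalent to $\uv=\ov$. Further, every discontinuous solution satisfies $\uv\le u_*\le u^*\le\ov$, and $\uv,\ov$ are themselves such solutions. If $F$ is a singleton, the DPP gives $\uv(t,\omega)=\inf_{P\in\cC(t,\omega)}E^P[\psi]$.
\end{proof}

\section{The Comparison Principle}\label{sec:comparison}
A \emph{modulus} is a continuous strictly increasing function $\bR_+\to\bR_+$ that vanishes at zero. In the next two conditions, the inequalities are required for all $(f,t)\in F\times[0,T]$ and all $\omega,\alpha\in\Omega$ with $\|\omega\|_t\vee\|\alpha\|_t\le M$.

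\begin{condition}[Elliptic case]\label{cond:ell}
For every $M>0$ there are $\lambda>0$ and a modulus $\rho$ satisfying \eqref{eq:osgood} such that
\[
a(f,t,\omega)\ge\lambda\operatorname{Id},\qquad|a(f,t,\omega)-a(f,t,\alpha)|\le\rho(\|\omega-\alpha\|_t).
\]
\end{condition}

\begin{condition}[Degenerate case]\label{cond:deg}
We have $a=\sigma\sigma^*$ for a Borel function $\sigma\colon F\times\Lambda\to\bR^{d\times d'}$. For every $M>0$ there is a concave modulus $\varkappa$ with $\int_0^1dr/\varkappa(r)=\infty$ such that
\[
|b(f,t,\omega)-b(f,t,\alpha)|^2+|\sigma(f,t,\omega)-\sigma(f,t,\alpha)|^2\le\varkappa(\|\omega-\alpha\|_t^2).
\]
\end{condition}

\begin{theorem}[Comparison]\label{thm:comparison}
Under Condition \ref{cond:ell} or Condition \ref{cond:deg}, comparison holds for \eqref{eq:PPDE}. In particular, $v=\uv=\ov$ is a viscosity solution, and it is unique even among discontinuous viscosity solutions.
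\end{theorem}

For linear $\varkappa$, Condition \ref{cond:deg} is the local Lipschitz condition of \cite{CN}. Hence, Theorem \ref{thm:comparison} contains the uniqueness statement of \cite[Theorem 4.13]{CN}.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\rho$ be a modulus such that $\rho^2$ is concave and \eqref{eq:osgood} fails. Let $d=1$, $b=0$, and let $F$ be a singleton. There are a continuous coefficient $a\colon\Lambda\to[1/2,3/2]$ with
\[
|a(t,\omega)-a(t,\alpha)|\le C\rho(\|\omega-\alpha\|_t),\qquad t\in[0,T],\ \omega,\alpha\in\Omega,
\]
and a Lipschitz function $\psi\colon\Omega\to[0,1]$ such that
\[
\uv\le1/4\quad\text{and}\quad v=\ov\ge3/4\qquad\text{on }[0,T/2]\times\Omega.
\]
Thus, comparison fails, and so does uniqueness in law for $dX_s=\sqrt{a(s,X)}\,dW_s$ from every starting point in $[0,T/2]\times\Omega$. Moreover, \eqref{eq:PPDE} has no continuous viscosity solution.
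\end{theorem}

\begin{example}
For elliptic equations, the modulus $\rho(r)=r^\gamma$ guarantees comparison if and only if $\gamma\ge1/2$. A modulus that equals $\sqrt r\,(\log(1/r))^\beta$ near zero guarantees comparison if and only if $\beta\le1/4$. By Corollary \ref{cor:equiv}, the same is true for uniqueness in law when $F$ is a singleton.
\end{example}

\section{The Extremal Solutions: Proof of Theorem \ref{thm:extremal}}\label{sec:pf extremal}
We first compare viscosity subsolutions with classical supersolutions. Then we prove \eqref{eq:duality}, and finally we deduce the theorem.

\subsection{Some preparations}
We use Zhou's gauge function
\begin{equation}\label{eq:gauge}
\Upsilon(s,\omega):=\frac{(\|\omega\|_s^6-|\omega(s)|^6)^3}{\|\omega\|_s^{12}}+3|\omega(s)|^6,\qquad 0/0:=0.
\end{equation}
By \cite[Section 3]{Z}, it belongs to $\Cp(\Lambda)$ and satisfies
\begin{equation}\label{eq:gauge bounds}
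\|\omega\|_s^6\le\Upsilon\le3\|\omega\|_s^6,\qquad\p\Upsilon=0,\qquad|\nabla\Upsilon|\le C|\omega(s)|^5,\qquad|\nabla^2\Upsilon|\le C|\omega(s)|^4.
\end{equation}
By linear growth, for each $k\in\mathbb N$ there is a $c_k>0$ such that $V_k:=e^{c_k(T-s)}(1+\Upsilon)^k$ satisfies $\cL V_k\le-1$.

\begin{lemma}\label{lem:correct}
For $\phi\in\Cp(\Lambda_t)$, the function $\tilde\phi(s,\omega):=\phi(s,\omega)-\int_t^s\cL\phi(r,\omega)\,dr$ belongs to $\Cp(\Lambda_t)$, and $\cL\tilde\phi=0$.
\end{lemma}
\begin{proof}
Applying Tietze's theorem to $\cL\phi/(1+\|\omega\|_s^p)$ for large $p$, we extend $\cL\phi$ to a continuous function $g$ of polynomial growth on $\widehat\Lambda_t$. The function $\int_t^sg(r,\omega)\,dr$ is continuous by dominated convergence. Its horizontal derivative is $g$ and its vertical derivatives vanish.
\end{proof}

\begin{lemma}\label{lem:classical}
Let $u$ be a viscosity subsolution, and let $\phi\in\Cp(\Lambda_t)$ satisfy $\cL\phi\le0$ and $\phi(T,\cdot)\ge\psi$. Then $u\le\phi$ on $\Lambda_t$.
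\end{lemma}
\begin{proof}
Suppose not. For large $k$ and small $\eps>0$, the function $U_0:=u-\phi-\eps V_k$ is upper semicontinuous and bounded from above. The set $\{U_0>0\}$ is bounded, does not meet $\{T\}\times\Omega$, and contains a point $x_0=(t_0,\omega_0)$.

Fix $\lambda>0$. We run the Borwein--Preiss iteration forwards in time. Given $U_n$ and $x_n=(t_n,\omega_n)$, define on $\Lambda_{t_n}$
\[
D_n(s,\alpha):=(s-t_n)^2+\Upsilon(s,\alpha-\omega_n^{t_n}),\qquad U_{n+1}:=U_n-\lambda2^{-n}D_n.
\]
Choose $x_{n+1}\in\Lambda_{t_n}$ such that $U_{n+1}(x_{n+1})$ is at least $U_{n+1}(x_n)$ and at least $\sup_{\Lambda_{t_n}}U_{n+1}-4^{-n-1}$. The numbers $e_n:=U_n(x_n)$ increase to a finite limit $e>0$. For $m>n\ge1$,
\[
e_n\le U_m(x_m)\le U_{n+1}(x_m)\le e_n+4^{-n}-\lambda2^{-n}D_n(x_m).
\]
Hence, $D_n(x_m)\le2^{-n}/\lambda$, and $(x_n)$ converges to some $\hat x=(\hat t,\hat\omega)$. Upper semicontinuity gives $U_n(\hat x)\ge e$ for all $n$, while $U_n\le e_n+4^{-n}$ on $\Lambda_{\hat t}$ for $n\ge1$. Thus $\hat t<T$, and with $D:=\sum_n2^{-n}D_n$ the function $U_0-\lambda D$ attains its maximum $e$ over $\Lambda_{\hat t}$ at $\hat x$.

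The points $x_n$ and $\hat x$ lie in the bounded set $\{U_0>0\}$. By \eqref{eq:gauge bounds}, we therefore have $D\in\Cp(\Lambda_{\hat t})$ and $\cL D(\hat x)\le C$ with $C$ independent of $\lambda$. The subsolution property yields
\[
0\le\cL(\phi+\eps V_k+\lambda D+e)(\hat x)\le-\eps+C\lambda,
\]
which is false for small $\lambda$.
\end{proof}

\subsection{The duality formula}
\begin{lemma}\label{lem:duality}
The identity \eqref{eq:duality} holds.
\end{lemma}
\begin{proof}
Fix $(t,\omega)$ with $t<T$. Let $C_{pol}(\Omega)$ be the vector lattice of continuous functions of polynomial growth. For $g\in C_{pol}(\Omega)$, let $\mathfrak p(g)$ be the right hand side of \eqref{eq:duality} with $g$ in place of $\psi$. Multiples of $V_k$ show that $\mathfrak p(g)<\infty$, and \eqref{eq:ito} shows that $\mathfrak p(g)\ge E^P[g]$ for all $P\in\oC(t,\omega)$.

Since $\mathfrak p$ is sublinear, the Hahn--Banach theorem provides a linear functional $\mu\le\mathfrak p$ with $\mu(\psi)=\mathfrak p(\psi)$. Constant test functions show that $\mu$ is positive and $\mu(1)=1$. By Lemma \ref{lem:correct},
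\begin{equation}\label{eq:key}
\mu\Big(\phi(T,X)-\int_t^T\cL\phi(s,X)\,ds\Big)\le\phi(t,\omega),\qquad\phi\in\Cp(\Lambda_t).
\end{equation}
It remains to prove that $\mu$ is integration against an element of $\oC(t,\omega)$.

\emph{Step 1: A moment bound.} Take $r\in[t,T)$ and $0<\delta\le T-r$. Put $Z:=X-X^r$ if $r>t$, and $Z:=X-\omega^t$ if $r=t$. By \eqref{eq:gauge bounds}, $\phi(s,X):=e^{-2(s-r)/\delta}\Upsilon(s,Z)$ is a test function. It vanishes at $(t,\omega)$ and for $s<r$. With $N:=1+\|X\|_T$, Young's inequality gives
\[
C\big(N|Z_s|^5+N^2|Z_s|^4\big)\le\delta^{-1}|Z_s|^6+C'\delta^2N^6.
\]
Consequently, $\cL\phi\le e^{-2(s-r)/\delta}(-\delta^{-1}\Upsilon(s,Z)+C\delta^2N^6)$ for $s\ge r$. As $\Upsilon(s,Z)\ge\|Z\|_{r+\delta}^6$ for $s\ge r+\delta$, the argument of $\mu$ in \eqref{eq:key} is at least $\frac12e^{-2}\|Z\|_{r+\delta}^6-C\delta^3N^6$. We conclude that
\begin{equation}\label{eq:moment}
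\mu(\|Z\|_{r+\delta}^6)\le C\delta^3,
\end{equation}
where $C$ is independent of $r$ and $\delta$.

\emph{Step 2: $\mu$ is a measure.} Let $r_i:=t+i(T-t)/n$. Let $J_nX$ equal $\omega$ on $[0,t]$ and interpolate the values $\omega(t),X_{r_1},\dots,X_{r_n}$ linearly on $[t,T]$. Summing \eqref{eq:moment} over the $n$ intervals gives $\mu(\|X-J_nX\|_T^6)\le Cn^{-2}$.

Let $g_m\downarrow0$ in $C_{pol}(\Omega)$, say with $g_1\le C(1+\|X\|_T^p)$, and set
\[
H_m:=1+\|X\|_T^{p+1}+\sum_{n\le m}\sqrt n\,\|X-J_nX\|_T^6.
\]
Then $\sup_m\mu(H_m)<\infty$. We claim that for each $\eps>0$ there is an $m$ with $g_m\le\eps H_m$. Otherwise, choose $\alpha_m$ with $g_m(\alpha_m)>\eps H_m(\alpha_m)$. Then $\|\alpha_m\|_T$ is bounded, and hence so is $H_m(\alpha_m)$. For $m\ge n$, the path $\alpha_m$ thus lies within $Cn^{-1/12}$ of a bounded finite-dimensional set that depends only on $n$. So $(\alpha_m)$ has an accumulation point $\alpha$, and $g_k(\alpha)\ge\eps$ for all $k$, a contradiction.

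It follows that $\mu(g_m)\to0$. By the Daniell--Stone theorem, $\mu$ is integration against a Borel probability measure $P$. As $\|X-\omega\|_t\le\|X-J_nX\|_T$, we have $P(X^t=\omega^t)=1$.

\emph{Step 3: The characteristics of $P$.} Let $q$ be a polynomial of degree at most two on $\bR^d$, viewed also as the test function $q(X_s)$. Take $t\le r<r'\le T$, a bounded continuous $\cF_r$-measurable $g\ge0$, and $0\le\chi\in C_c^1((r,r'))$. The test function
\[
\phi(s,X):=g\cdot\Big(\chi(s)q(X_s)-\int_t^s\chi'(u)q(X_u)\,du\Big)
\]
satisfies $\cL\phi=g\chi(s)G(s,X,q)$. Here we may take $g$ to depend on finitely many coordinates, so that it is also defined on c\`adl\`ag paths. Insert $\phi$ into \eqref{eq:key} and let $\chi$ approximate $\1_{(r,r')}$. This shows that
\[
q(X_\cdot)-\int_t^\cdot G(s,X,q)\,ds
\]
is a $P$-supermartingale on $[t,T]$.

Taking $q=\pm x_i$, we see that $X$ is a semimartingale after $t$ with absolutely continuous drift. Taking $q=\pm x_ix_j$, we see that its quadratic variation is absolutely continuous too. By It\^o's formula, the densities $(b^P,a^P)$ satisfy
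\[
\langle\nabla q(X_s),b^P_s\rangle+\tfrac12\tr[\nabla^2q\,a^P_s]\le G(s,X,q)
\]
outside one $(ds\otimes P)$-null set, first for all $q$ with rational coefficients and then for all $q$. The separation theorem places $(b^P_s,a^P_s)$ in the compact convex hull of $\Theta(s,X)$.
\end{proof}

\subsection{The viscosity property}
The next lemma adapts the argument of \cite[Section 7]{CN} to semicontinuous envelopes.

\begin{lemma}\label{lem:visc}
Let $u$ be of polynomial growth, with universally measurable sections $u(s,\cdot)$. Suppose that $u(t,\omega)\le\sup_{P\in\oC(t,\omega)}E^P[u(s,X)]$ for all $t\le s$ and $\omega\in\Omega$. Then $u^*$ satisfies Definition \ref{def:visc} \textup{(b)}.
\end{lemma}
\begin{proof}
Let $\phi$ touch $u^*$ from above at $(t,\omega)$, and take $(t_n,\omega_n)\to(t,\omega)$ with $u(t_n,\omega_n)\to u^*(t,\omega)$. Fix $0<h<T-t$. For large $n$ there is a $P_n\in\oC(t_n,\omega_n)$ with $u(t_n,\omega_n)\le E^{P_n}[\phi(t+h,X)]+1/n$. By Proposition \ref{prop:facts}, some $P^h\in\oC(t,\omega)$ satisfies $\phi(t,\omega)\le E^{P^h}[\phi(t+h,X)]$. Hence, by \eqref{eq:ito},
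\[
0\le\frac1h\int_t^{t+h}E^{P^h}[\cL\phi(s,X)]\,ds.
\]
The map $(s,P)\mapsto E^P[\cL\phi(s,X)]$ is continuous on the compact set $[t,T]\times\oC(t,\omega)$ and equals $\cL\phi(t,\omega)$ for $s=t$. Let $h\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:extremal}}
The function $\ov$ is upper semicontinuous, and it is a subsolution by the DPP and Lemma \ref{lem:visc}. Together with Lemmata \ref{lem:classical} and \ref{lem:duality}, this proves (i).

Formula \eqref{eq:nisio} also holds for $t=t_{k+1}$. By backward induction, $v^\Pi$ is therefore lower semicontinuous on each set $[t_k,t_{k+1}]\times\Omega$, and hence on $\Lambda$. Thus $\uv$ is lower semicontinuous. The DPP for $\cC^f$ shows that $v^\Pi$ increases when $\Pi$ is refined. The DPP for $\cC^f$ and $\cC$ also shows that
\begin{equation}\label{eq:sandwich}
\inf_{P\in\cC^f(t,\omega)}E^P[u(s,X)]\le u(t,\omega)\le\sup_{P\in\cC(t,\omega)}E^P[u(s,X)],\qquad f\in F,
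\end{equation}
for $u=v^\Pi$ and $t\le s\in\Pi$. Taking $s=T$, we see that $\uv\le v\le\ov$ and that all $v^\Pi$ obey a common polynomial bound.

By the Lindel\"of property, there is an increasing sequence of partitions, containing any prescribed $s$, along which $v^\Pi\uparrow\uv$. Using \eqref{eq:dini}, we obtain \eqref{eq:sandwich} for $u=\uv$ and all $t\le s$. By the DPP, \eqref{eq:sandwich} with $\oC$ in place of $\cC$ also holds for $v$ and $\ov$.

Let $u\in\{\uv,v,\ov\}$. Apply Lemma \ref{lem:visc} to $u$, and also to $-u$ with $F$ replaced by each $\{f\}$. This gives the differential inequalities for $u^*$ and $u_*$. The terminal conditions follow from $\uv\le u_*\le u^*\le\ov$. This proves (iii) and shows that $\uv$ is a supersolution.

Finally, let $w$ be any supersolution, $f\in F$ and $s\in(0,T]$. The function $-w$ satisfies Definition \ref{def:visc} (b) for the parameter space $\{f\}$. It also does so for the horizon $s$. Indeed, a test function $\phi\ge-w$ on $[t,s]\times\Omega$ can be replaced by $\chi\phi+(1-\chi)CV_k$, where $CV_k\ge-w$ and $\chi$ is a smooth cutoff in time that equals one near $t$ and zero near $[s,T]$.

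Now apply (i), with horizon $s$ and parameter space $\{f\}$, to continuous terminal functions that decrease to $-w(s,\cdot)$. By \eqref{eq:dini},
\[
w(t,\omega)\ge\inf_{P\in\cC^f(t,\omega)}E^P[w(s,X)],\qquad t\le s.
\]
Backward induction gives $w\ge v^\Pi$ for every $\Pi$, which proves (ii). \qed

\section{The Comparison Principle: Proof of Theorem \ref{thm:comparison}}\label{sec:pf comparison}
By Theorem \ref{thm:extremal}, the functions $\ov$ and $\uv$ depend on the coefficients only through $G$. Both of our conditions are preserved by the substitution \eqref{eq:convexify}. For Condition \ref{cond:deg}, use the block matrix $\overline\sigma:=(\sqrt{\lambda_1}\sigma(f_1,\cdot),\dots,\sqrt{\lambda_m}\sigma(f_m,\cdot))$. We may therefore assume that $\Theta$ is convex-valued.

Fix $(t,\omega)$ with $t<T$. We have to show that $E^P[\psi]\le\uv(t,\omega)$ for all $P\in\cC(t,\omega)$. To this end we approximate $P$ by delayed equations with piecewise constant parameters. Throughout this section, filtrations are indexed by $[t,T]$ and are augmented to satisfy the usual conditions.

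\subsection{A coupling lemma}\label{sec:coupling}
Fix $h>0$, $K\ge1$ and a modulus $\rho$. On a filtered probability space, let $\tau\le T$ be a stopping time and let $\beta$ be a predictable $\bR^d$-valued process with integrable paths. Let $\Sigma_s(y)$, $y\in\Omega$, be a predictable random coefficient with values in the invertible $d\times d$ matrices. Assume that $\Sigma_s(y)$ depends on $y$ only through $y^{(s-h)\vee t}$, and that
\begin{equation}\label{eq:Sigma}
|\Sigma|\vee|\Sigma^{-1}|\le K,\qquad|\Sigma_s(y)-\Sigma_s(y')|\le\rho(\|y-y'\|_s).
\end{equation}
A \emph{$\delta$-solution} is a triple $(\xi,W,S)$, where $W$ is a Brownian motion, $S\le\tau$ is a stopping time, $\xi^t=\omega^t$ and $d\xi=\beta\,ds+\gamma\,dW$ for a bounded predictable $\gamma$ with
\[
|\gamma_s-\Sigma_s(\xi)|\le\delta\1_{\{s>S\}},\qquad t<s\le\tau.
\]
By an \emph{enlargement} we mean an extension of the probability space with a filtration that contains the given one. Laws of given random variables are preserved, but martingales need not remain martingales.

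\begin{lemma}\label{lem:coupling}
Set $\kappa:=8+12K$. There is a constant $c=c(K)\in(0,1)$ with the following property. Let $\eta>0$, $\rho(\eta)\le\delta\le c$ and $\ell:=c\eta^2/\delta^4$. Let $(\xi,W,S)$ be a $\delta$-solution for the filtration $(\cG_s)$. Then some enlargement carries a $\kappa\delta$-solution $(\xi',W',S')$ such that
\[
\|\xi'-\xi\|_T\le\eta,\qquad S'\ge S,\qquad P\big(S'=(S+\ell)\wedge\tau\,\big|\,\cG_S\big)\ge1/8.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: A confined difference process.} Put $r:=\eta/3$ and $\varphi(z):=(1-|z|^2/r^2)^{-1}$ for $|z|<r$. On the closed ball $B:=\{\varphi\le\delta^{-1/2}\}$ define $g(z):=\delta^2r^{-2}\varphi(z)^2z$, so that
\begin{equation}\label{eq:g}
|g|\le\delta^2\varphi^2/r\le\delta/r\quad\text{on }B.
\end{equation}
Extend $g$ to a bounded Lipschitz function. Let $Z=0$ on $[0,S]$ and, after $S$,
\[
dZ=-g(Z)\,ds+D\,dW,\qquad D_s:=\gamma_s-\Sigma_s(\xi-Z).
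\]
Because of the delay, this equation can be solved successively on intervals of length $h$. Set $\theta_s:=-\Sigma_s(\xi-Z)^{-1}g(Z_s)$, and let $p$ solve $dp=p\,\theta^*dW$ with $p_t=1/2$.

Let $\zeta$ be the minimum of $(S+\ell)\wedge\tau$ and the first time at which $Z\in\partial B$ or $|p-1/2|=1/4$. We stop $Z$ and $p$ at $\zeta$, and we set $D=0$ and $\theta=0$ outside $(S,\zeta]$. Then, on $[t,T]$,
\begin{equation}\label{eq:Z}
dZ=(\gamma-D)\theta\,ds+D\,dW,\qquad|D|\le2\delta,\qquad|Z||\theta|\le K\delta,\qquad\tfrac14\le p\le\tfrac34.
\end{equation}

As a function of $x=z/r$, the function $\varphi^4$ has gradient $8\varphi^5x$ and Hessian $8\varphi^5\operatorname{Id}+80\varphi^6xx^*$. Since $|x|^2=1-1/\varphi$, the drift of $\varphi(Z)^4$ on $(S,\zeta]$ is at most
\[
\delta^2r^{-2}\big(-8\varphi^7+184\varphi^6\big)\le\delta^2r^{-2}\big(C_0-\varphi^4\big)
\]
for a numerical constant $C_0$. Multiplying by $\delta^2$ and using \eqref{eq:g}, we get
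\[
E\Big[\delta^2\varphi(Z_\zeta)^4+\int_S^\zeta|g(Z_s)|^2ds\,\Big|\,\cG_S\Big]\le\delta^2+C_0\delta^4r^{-2}\ell\le(1+9C_0)c=:\eps_0.
\]
Thus $P(Z_\zeta\in\partial B\,|\,\cG_S)\le\eps_0$. By It\^o's isometry and Chebyshev's inequality, also $P(|p_\zeta-1/2|=1/4\,|\,\cG_S)\le16K^2\eps_0$. Choose $c$ so small that $(1+16K^2)\eps_0\le1/2$. Then
\begin{equation}\label{eq:success}
P\big(\zeta=(S+\ell)\wedge\tau\,\big|\,\cG_S\big)\ge1/2.
\end{equation}

\emph{Step 2: The coin.} Extend the space by an event $H$ whose conditional probability, given the whole original space, is $p_T$. Set $\cG'_s:=\cG_s\vee\sigma(H)$ for all $s\ge t$. Conditionally on $H$ and on $H^c$, the law of the original space has density $2p_T$ and $2(1-p_T)$, respectively. Define
\[
q:=-\1_H+\frac p{1-p}\1_{H^c},\qquad dW':=dW+q\theta\,ds.
\]
Girsanov's theorem, applied on $H$ and on $H^c$, shows that $W'$ is a $(\cG'_s)$-Brownian motion. We have $|q|\le3$ and, by It\^o's formula, $dq=q(1+q)\theta^*dW'$.

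Set $\xi':=\xi+qZ$, so that $\|\xi'-\xi\|_T\le\eta$. By \eqref{eq:Z} and integration by parts, the drift of $\xi'$ with respect to $W'$ is
\[
\beta-q\gamma\theta+q(\gamma-D)\theta-q^2D\theta+q(1+q)D\theta=\beta.
\]
Consequently,
\[
d\xi'=\beta\,ds+\gamma'\,dW',\qquad\gamma':=\gamma+qD+q(1+q)Z\theta^*.
\]
For $s\le\tau$ we obtain
\[
|\gamma'_s-\Sigma_s(\xi')|\le(6+12K)\delta+\delta+\rho(\eta)\le\kappa\delta.
\]
Up to time $S$ nothing has changed. On $H$ we have $\xi'=\xi-Z$ and $\gamma'=\gamma-D$, so that $\gamma'_s=\Sigma_s(\xi')$ also for $S<s\le\zeta$. Hence, $(\xi',W',S')$ is a $\kappa\delta$-solution for the stopping time $S':=\zeta\1_H+S\1_{H^c}$. The probability bound follows from \eqref{eq:success} and $p_T\ge1/4$.
\end{proof}

\begin{corollary}\label{cor:coupling}
Suppose that $\rho$ satisfies \eqref{eq:osgood}. For every $\eps>0$ there is a $\delta>0$, depending only on $\eps,K,\rho$ and $T$, with the following property. For every $\delta$-solution $(\xi,W,S)$, some enlargement carries a process $\xi'$, a Brownian motion $W'$ and a stopping time $S'\le\tau$ such that $\xi'=\omega$ on $[0,t]$ and
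\[
\|\xi'-\xi\|_T\le\eps,\qquad P(S'<\tau)\le\eps,\qquad d\xi'=\beta\,ds+\Sigma(\xi')\,dW'\ \text{ on }[t,S'].
\]
\end{corollary}
\begin{proof}
For large $k$, set $\delta_k:=\kappa^{-k}$, $r_k:=\rho^{-1}(\delta_k)$, $\eta_k:=r_k\wedge\delta_k^2$ and $\ell_k:=c\eta_k^2/\delta_k^4\le1$. Since
\[
\int_{r_{k+1}}^{r_k}\frac{r\,dr}{\rho(r)^4}\le\kappa^4\frac{r_k^2}{\delta_k^4},
\]
condition \eqref{eq:osgood} implies $\sum_k\ell_k=\infty$. Choose $k_0<k_1$ with $\delta_{k_0}\le c$, $\sum_{k\ge k_0}\eta_k\le\eps$ and $\exp(T-\frac1{16}\sum_{k=k_0}^{k_1}\ell_k)\le\eps$. Put $\delta:=\delta_{k_1}$ and apply Lemma \ref{lem:coupling} successively for $k=k_1,k_1-1,\dots,k_0$.

Let $A_k$ be the event that step $k$ moves the current stopping time $S$ to $(S+\ell_k)\wedge\tau$. It belongs to the stopped $\sigma$-field at the start of each later step. Thus, it has conditional probability at least $1/8$ given the earlier events. If the final stopping time $S'$ is smaller than $\tau$, then $\sum_k\ell_k\1_{A_k}\le T$. Using $1-e^{-\ell_k}\ge\ell_k/2$, we get
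\[
P(S'<\tau)\le e^TE\Big[\exp\Big(-\sum_k\ell_k\1_{A_k}\Big)\Big]\le e^T\prod_k\Big(1-\frac{\ell_k}{16}\Big)\le\eps.\qedhere
\]
\end{proof}

\subsection{Approximation by delayed equations}
Under Condition \ref{cond:ell} we put $\sigma:=a^{1/2}$. Let $h>0$ and let $\Pi=\{t_k\}$ be a partition containing $t$. Denote by $\cA(\Pi,h)$ the set of laws of solutions to
\begin{equation}\label{eq:delay}
dY_s=b\big(\f_s,s,Y^{(s-h)\vee t}\big)\,ds+\sigma\big(\f_s,s,Y^{(s-h)\vee t}\big)\,dW_s,\qquad Y^t=\omega^t.
\end{equation}
Here the filtered space is arbitrary, and on each $(t_k,t_{k+1}]\subset(t,T]$ the process $\f$ equals an $F$-valued random variable $\f_{(k)}$ that is measurable at time $t_k$. Given $\f$ and $W$, equation \eqref{eq:delay} has a unique solution, obtained step by step.

\begin{lemma}\label{lem:approx}
For every $P\in\cC(t,\omega)$ there are partitions $\Pi_n\ni t$ such that, for every positive sequence $h_n\to0$, the Prokhorov distance from $P$ to $\cA(\Pi_n,h_n)$ tends to zero.
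\end{lemma}
\begin{proof}
By \cite[Lemma 8.1]{CN}, the $P$-characteristics of $X$ have densities $(b,a)(\f_s,s,X)$ for a predictable $F$-valued process $\f$. Hence, on an extension,
\[
dX=\beta\,ds+\sigma_s\,dW,\qquad\beta_s:=b(\f_s,s,X),\quad\sigma_s:=\sigma(\f_s,s,X).
\]
The predictable $\sigma$-field is generated by rectangles, so there are step processes $\f^n$ along partitions $\Pi_n$ with $\f^n\to\f$ $(ds\otimes P)$-a.e. Given $h_n\to0$, write $B^n_s(Y)$ and $\Sigma^n_s(Y)$ for the coefficients in \eqref{eq:delay} with $(\f^n,h_n)$ in place of $(\f,h)$.

By continuity of $a$, we have $\Sigma^n_s(X)\Sigma^n_s(X)^*\to\sigma_s\sigma_s^*$ a.e. Let $O^n_s$ be a predictable choice of an orthogonal matrix $O$ minimizing $|\Sigma^n_s(X)O-\sigma_s|$. Every accumulation point of $\Sigma^n_s(X)$ differs from $\sigma_s$ by an orthogonal factor on the right, so the minimum tends to zero a.e. With the Brownian motion $dW^n:=O^ndW$, let $\xi^n$ equal $\omega$ on $[0,t]$ and satisfy
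\[
d\xi^n=\beta\,ds+\Sigma^n(X)\,dW^n.
\]
Dominated convergence gives $E[\|\xi^n-X\|_T^2]\to0$. Fix $M>\|\omega\|_t$. It suffices to prove that the upper limit of the distances in question is at most $P(\|X\|_T\ge M)$.

\emph{The degenerate case.} Let $Y^n$ solve \eqref{eq:delay} for $(\f^n,h_n,W^n)$. Let $\tau_n$ be the first time at which $|X|\ge M$ or $|X-Y^n|\ge1$, and put $m_n(s):=E[\|X-Y^n\|^2_{s\wedge\tau_n}]$. Since $B^n(X)\to\beta$ in $L^2(ds\otimes P)$, the inequalities of Doob and Jensen give
\[
m_n(s)\le o(1)+C\int_t^s\varkappa(m_n(r))\,dr,
\]
where $\varkappa$ belongs to the radius $M+1$. Bihari's inequality yields $m_n(T)\to0$, and the claim follows.

\emph{The elliptic case.} Let $\pr y$ be the pointwise projection of the path $y$ to the closed ball of radius $M+1$. The square root is Lipschitz on $\{a\ge\lambda\operatorname{Id}\}$. Hence, $y\mapsto\Sigma^n(\pr y)$ satisfies \eqref{eq:Sigma}, with $K$ and $\rho$ independent of $n$ and with $\rho$ satisfying \eqref{eq:osgood}.

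Choose $\eta_n\to0$ with $P(\|\xi^n-X\|_T\ge\eta_n)\to0$. Let $\tau_n$ be the minimum of $T$ and the first time at which $|X|\ge M$ or $|\xi^n-X|\ge\eta_n$. Then $(\xi^n,W^n,t)$ is a $\rho(\eta_n)$-solution for $\tau=\tau_n$. For large $n$, Corollary \ref{cor:coupling} provides numbers $\eps_n\to0$ and triples $(\tilde\xi^n,\widetilde W^n,S_n)$ with $S_n\le\tau_n$ and
\[
\|\tilde\xi^n-X\|_{S_n}\le\eps_n,\qquad P(S_n<\tau_n)\le\eps_n,\qquad d\tilde\xi^n=\beta\,ds+\Sigma^n(\tilde\xi^n)\,d\widetilde W^n\ \text{ on }[t,S_n].
\]
The projection could be omitted because $\|\tilde\xi^n\|_{S_n}\le M+1$.

It remains to correct the drift. The process
\[
\vartheta^n_s:=\Sigma^n_s(\tilde\xi^n)^{-1}\big(B^n_s(\tilde\xi^n)-\beta_s\big)\1_{\{s\le S_n\}}
\]
is bounded, and $|\vartheta^n_s|\le K\sup\{|B^n_s(y)-\beta_s|\colon\|y-X\|_s\le\eps_n\}$. This majorant is defined before the enlargement, and it tends to zero a.e. by continuity of $b$. Thus $E[\int_t^T|\vartheta^n_s|^2ds]\to0$.

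Let $Q_n$ be the Girsanov measure under which $\widetilde W^n-\int_t^\cdot\vartheta^n_sds$ is a Brownian motion. By Pinsker's inequality, its total variation distance to the underlying measure tends to zero. Let $Y^n$ solve \eqref{eq:delay} for $(\f^n,h_n)$ and this Brownian motion. Its $Q_n$-law lies in $\cA(\Pi_n,h_n)$, and $Y^n=\tilde\xi^n$ on $[0,S_n]$. As $\limsup_nP(S_n<T)\le P(\|X\|_T\ge M)$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comparison}}
\emph{Step 1.} Apply Lemma \ref{lem:approx} to the parameter space $\{f\}$. In this case $\cA(\Pi,h)$ consists of a single law $Q_h$, independent of $\Pi$. Every element of $\cC^f(t,\omega)$ is then the limit of $Q_{1/n}$. Thus, $\cC^f(s,\alpha)$ is a singleton for all $f,s$ and $\alpha$.

\emph{Step 2.} We claim that, for every partition $\Pi\ni t$,
\begin{equation}\label{eq:limsup}
\limsup_{h\downarrow0}\sup_{Q\in\cA(\Pi,h)}E^Q[\psi]\le v^\Pi(t,\omega).
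\end{equation}
By linear growth and Gronwall's lemma, solutions to \eqref{eq:delay} satisfy $E[\|Y\|_T^p]\le C_p$ and $E[|Y_s-Y_r|^4]\le C|s-r|^2$ for $r,s\ge t$, uniformly in $\f$ and $h$. Hence, along a sequence that realizes the upper limit, the joint laws of $Y$ and $(\f_{(k)})_k$ have a weak accumulation point. We use the same letters for the limit. The left hand side of \eqref{eq:limsup} equals $E[\psi(Y)]$.

By continuity of $b$ and $a$, the martingale identities pass to the limit. That is, on $[t_k,t_{k+1}]$ the process $Y$ solves the martingale problem with coefficients $(b,a)(\f_{(k)},s,Y)$ for the filtration $\sigma(\f_{(k)},Y^s)$. By \cite[Theorem 1.2.10]{SV}, almost every conditional law of $Y^{t_{k+1}}$ given $(\f_{(k)},Y^{t_k})$ solves the martingale problem with the fixed parameter $\f_{(k)}$. It is therefore the restriction of the only element of $\cC^{\f_{(k)}}(t_k,Y)$. Now \eqref{eq:nisio} gives
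\[
E\big[v^\Pi(t_{k+1},Y)\big]\le E\big[v^\Pi(t_k,Y)\big],
\]
and \eqref{eq:limsup} follows by iteration.

\emph{Step 3.} Take $P\in\cC(t,\omega)$ and the partitions $\Pi_n$ from Lemma \ref{lem:approx}. By \eqref{eq:limsup}, we can choose $h_n\to0$ such that $E^Q[\psi]\le\uv(t,\omega)+1/n$ for all $Q\in\cA(\Pi_n,h_n)$. Lemma \ref{lem:approx} and the uniform moment bounds yield $E^P[\psi]\le\uv(t,\omega)$. Hence $\ov=\uv$, and Corollary \ref{cor:equiv} completes the proof. \qed

\section{The Counterexample: Proof of Theorem \ref{thm:sharp}}\label{sec:pf sharp}
A modulation of the volatility of amplitude $2^{-n}$ can be read off from about $4^n$ increments of the path, with a small but fixed error probability. The result can then be sent again with amplitude $2^{-n+1}$. To pass one bit through infinitely many levels in this way, we need error correction at bounded cost per level.

\subsection{The relay code}
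The following code is due to Ling and Scarlett \cite{LS}. We use medians in place of majorities, and we state its reliability in a form that does not need independent errors.

The median of depth $0$ of one number is that number. The median of depth $l$ of $3^l$ numbers is the median of the three medians of depth $l-1$ of their consecutive thirds. It is $1$-Lipschitz for the maximum norm.

Fix $j\ge1$ and set $I_j:=\{1,\dots,4^j\}\times\{0,\dots,3^j-1\}$. Let $\nu(k)$ be the largest $l$ such that $4^l$ divides $k$. Given an input $z\in[0,1]$ and received values $y_{k,i}\in[0,1]$, $(k,i)\in I_j$, put $z_{0,i}:=z$. For $k\ge1$, let $z_{k,i}$ be the median of depth $\nu(k)$ of those $y_{k,i'}$ with $\lfloor i'/3^{\nu(k)}\rfloor=\lfloor i/3^{\nu(k)}\rfloor$. The output is $z_{4^j,0}$. We call $(k,i)$ an \emph{error} if $z_{k-1,i}\in\{0,1\}$ and $y_{k,i}\ne z_{k-1,i}$.

\begin{lemma}\label{lem:code}
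There is a family of at most $48^{2^j}$ subsets of $I_j$, each with $2^j$ elements, with the following property. If $z\in\{0,1\}$ and the output differs from $z$, then one of these sets consists of errors.
\end{lemma}
\begin{proof}
An $l$-box is a subset of $I_j$ of the form
\[
\{4^lp<k\le4^l(p+1)\}\times\{3^lq\le i<3^l(q+1)\},\qquad p,q\in\mathbb Z_+.
\]
For $l\ge1$ it splits, according to $i$, into three rows of four $(l-1)$-boxes. Call a $0$-box bad if it is an error, and an $l$-box bad if at least two of its rows contain a bad $(l-1)$-box.

Suppose that an $l$-box is not bad and that its inputs $z_{4^lp,i}$ all equal $z\in\{0,1\}$. We claim that the median of depth $l$ of its last received values $y_{4^l(p+1),i}$ equals $z$. This is clear for $l=0$. In a row without bad boxes, the induction hypothesis applies four times in succession, because $\nu=l-1$ at the three intermediate endpoints. Hence, two of the three medians of depth $l-1$ equal $z$, and the claim follows.

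A wrong output thus forces $I_j$ to be bad. By induction, a bad $l$-box contains a set of $2^l$ errors from a fixed family of at most $w_l$ sets, where $w_0=1$ and $w_l=3(4w_{l-1})^2$. This recursion gives $w_l=48^{2^l-1}$.
\end{proof}

\subsection{Construction of the coefficient}
Let $\varkappa:=\rho^2$, $m_j:=4+\dots+4^j$, $m_0:=0$, and
\[
r_j:=4^{-m_{j-1}},\qquad\ell_{j+1}:=\big(r_j/\varkappa(r_j)\big)^2.
\]
By concavity, $r/\varkappa(r)$ is non-decreasing. Hence $(\ell_j)$ is non-increasing, and
\[
\int_{r_{j+1}}^{r_j}\frac{r\,dr}{\varkappa(r)^2}\ge\ell_{j+2}\,4^j\log4.
\]
As \eqref{eq:osgood} fails, $\sum_j4^j\ell_j<\infty$. Put $p_j:=2^{-2^j}+12^j4^{-m_{j-1}}$ and fix $j_0\ge2$ such that
\[
\sum_{j\ge j_0}4^{j+1}\ell_j\le T/2,\qquad\sum_{j\ge j_0}p_j\le1/4.
\]
For $j\ge j_0$, let $t_j:=T/2+\sum_{i\ge j}4^{i+1}\ell_i$. We call $[t_{j+1},t_j]$ \emph{stage $j$} and divide it into $4^{j+1}$ \emph{slots} of length $\ell_j$, numbered from zero.

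To a pair $(k,i)\in I_j$ we assign the \emph{level} $n:=m_j+1-k\in(m_{j-1},m_j]$ and the slot of stage $j$ with number $i+\sum_{1\le k'<k}3^{\nu(k')}$. This slot exists, since
\[
\sum_{k=1}^{4^j}3^{\nu(k)}\le\sum_{l=0}^j4^{j-l}3^l<4^{j+1}.
\]
Pairs in the same slot have different levels.

Set $M:=20000$. For a pair $(k,i)$ with level $n$ and slot $[s,s+\ell_j]$, let $N:=M4^n$. Let $x(\omega)\in\bR^N$ be the vector of increments of $\omega$ over the $N$ equal subintervals of the slot, divided by $\sqrt{\ell_j}$. Define
\[
R_n(x):=2^{n+1}\sum_{m=1}^N\sin(2\pi nm/N)\,x_m^2,\qquad y^j_{k,i}(\omega):=\Gamma\big(R_n(\pr x(\omega))\big).
\]
Here $\pr$ is the projection to the closed Euclidean ball of radius $2$, and $\Gamma(u):=(3u-1)^+\wedge1$.

From these received values, the code produces functions $z^j_{k,i}$ for $k\ge1$ and an output $g_j:=z^j_{4^j,0}$. As input we take $z^j_{0,i}:=g_{j+1}$. On a slot $[s,s+\ell_j]$ of stage $j$ we set
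\begin{equation}\label{eq:a}
a(t,\omega):=1+\sum_{(k,i)}2^{-n}z^j_{k-1,i}(\omega)\sin\big(2\pi n(t-s)/\ell_j\big),
\end{equation}
where the sum runs over the pairs assigned to the slot and $n$ is their level. Outside the stages we set $a:=1$. Finally, $\psi:=g_{j_0}$.

By the choice of the slots, each $z^j_{k-1,i}$ in \eqref{eq:a} depends only on $\omega^s$. Further, $a=1$ at the endpoints of all slots, and $|a-1|\le2^{-m_{j-1}}$ in stage $j$. Thus $a$ is non-anticipative and continuous, with values in $[1/2,3/2]$.

A received value of level $n$ in stage $j$ is Lipschitz for the supremum norm, with constant at most $C2^n\sqrt{N/\ell_j}\le C4^n\ell_j^{-1/2}$. In particular, $\psi$ is Lipschitz. The value sent at level $n$ is a median of received values of level $n+1$, from stage $j$ or $j+1$. Hence, for $t$ in stage $j$ and $r:=\|\omega-\alpha\|_t$,
\[
|a(t,\omega)-a(t,\alpha)|^2\le\Big(\sum_{n>m_{j-1}}2^{-n}\wedge\frac{C2^nr}{\sqrt{\ell_{j+1}}}\Big)^2\le C\Big(r_j\wedge\frac{r\varkappa(r_j)}{r_j}\Big)\le C\varkappa(r).
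\]
The last step uses concavity: $r\varkappa(r_j)/r_j\le\varkappa(r)$ for $r\le r_j$, and $r_j\varkappa(1)\le\varkappa(r_j)\le\varkappa(r)$ for $r\ge r_j$. So $a$ has the required modulus.

\subsection{Reliability of the transmission}
For $t>T/2$, only finitely many slots meet $[t,T]$, and on each of them the coefficient is known at the start of the slot. Therefore $\cC(t,\omega)$ is a singleton, and
\begin{equation}\label{eq:late}
\uv=v=\ov\quad\text{on }(T/2,T]\times\Omega.
\end{equation}

\begin{lemma}\label{lem:reliable}
Let $J>j_0$, $P\in\cC(t_J,\omega)$ and $g_J(\omega)\in\{0,1\}$. Then $P(\psi\ne g_J(\omega))\le1/4$.
\end{lemma}
\begin{proof}
It suffices to show that $P(g_{j+1}\in\{0,1\},\,g_j\ne g_{j+1})\le p_j$ for $j_0\le j<J$. Fix a slot $[s,s+\ell_j]$ of stage $j$ and condition on $\cF_s$. Then $\tilde a(u):=a(s+u\ell_j,X)$ is deterministic. For each level $n$ of the slot we have $x_m=B(e_{n,m})$, where $B$ is one isonormal Gaussian process on $L^2([0,1])$ and
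\[
e_{n,m}:=\sqrt{\tilde a}\,\1_{((m-1)/N,m/N]}.
\]
By orthogonality of the sines, $2^{n+1}\int_0^1\sin(2\pi nu)\tilde a(u)\,du=z^j_{k-1,i}$. Thus
\[
\big|E[R_n(x)|\cF_s]-z^j_{k-1,i}\big|\le2^{n+1}\cdot\frac32\cdot\frac{2\pi n}N\le\frac1{12}.
\]
Put $\Delta_n:=R_n(x)-E[R_n(x)|\cF_s]$. Say that the pair \emph{deviates} if $|\Delta_n|>1/4$, and that it \emph{overflows} if $|x|>2$. A pair that does neither is not an error.

The variable $|x|^2$ has conditional mean $1$ and conditional variance at most $9/(2N)$. By Chebyshev's inequality, a pair of level $n$ overflows with probability at most $4^{-n}$. The probability of an overflow in stage $j$ is therefore at most $12^j4^{-m_{j-1}}$.

Next, $\Delta_n$ is the centered Gaussian quadratic form of the operator
\[
Q_n:=2^{n+1}\sum_m\sin(2\pi nm/N)\,e_{n,m}\otimes e_{n,m}.
\]
Its operator norm is at most $3\cdot2^{-n}/M$ and its trace norm is at most $3\cdot2^n$. Hence $|\tr[Q_nQ_{n'}]|\le9\cdot2^{-|n-n'|}/M$. For a set $A$ of levels of the slot and any choice of signs, $Q:=\sum_{n\in A}\pm Q_n$ satisfies
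\[
\|Q\|_{op}\le3/M,\qquad\tr[Q^2]\le27|A|/M.
\]
For a standard normal variable $U$ and $|u|\le1/4$, we have $E[e^{u(U^2-1)}]\le e^{2u^2}$. Diagonalizing $Q$ and taking $\lambda:=M/432$, we obtain
\[
P\Big(\sum_{n\in A}\pm\Delta_n\ge\frac{|A|}4\,\Big|\,\cF_s\Big)\le\exp\Big(-\frac{\lambda|A|}4+\frac{54\lambda^2|A|}M\Big)=e^{-M|A|/3456}.
\]
Summing over the signs, we see that all levels in $A$ deviate with conditional probability at most $(2e^{-M/3456})^{|A|}\le96^{-|A|}$.

By successive conditioning over the slots, all pairs of a given set $A\subset I_j$ deviate with probability at most $96^{-|A|}$. Lemma \ref{lem:code} now bounds the probability in question by
\[
48^{2^j}96^{-2^j}+12^j4^{-m_{j-1}}=p_j.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Fix $\omega\in\Omega$ and $J>j_0$. The stopped path $\omega^{T/2}$ satisfies $g_J(\omega^{T/2})=0$.

Define a second path $\alpha_J$ that equals $\omega$ on $[0,T/2]$. Afterwards it moves only in the slots of the pairs $(4^J,i)$ of stage $J$. In such a slot it moves linearly by $(-1)^i\sqrt{\ell_J}$ across a single subinterval whose index $m$ satisfies $\sin(2\pi nm/N)\ge1/2$. Then $y^J_{4^J,i}(\alpha_J)=1$ for all $i$, so that $g_J(\alpha_J)=1$. Moreover, $\|\alpha_J-\omega^{T/2}\|_T\le\sqrt{\ell_J}$.

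Lemma \ref{lem:reliable} gives
\begin{equation}\label{eq:jump}
v(t_J,\omega^{T/2})\le1/4,\qquad v(t_J,\alpha_J)\ge3/4,
\end{equation}
and both arguments converge to $(T/2,\omega)$ as $J\to\infty$. By semicontinuity, $\uv(T/2,\omega)\le1/4$ and $\ov(T/2,\omega)\ge3/4$. Since $\omega$ was arbitrary, the DPP extends these bounds to $[0,T/2]\times\Omega$. Here $\uv$ and $\ov$ are the infimum and the supremum of $E^P[\psi]$ over the solutions to the martingale problem, so uniqueness in law fails.

Finally, a continuous viscosity solution would lie between $\uv$ and $\ov$ by Theorem \ref{thm:extremal}. By \eqref{eq:late} it would equal $v$ after time $T/2$, and \eqref{eq:jump} would contradict its continuity. \qed

\end{document}
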